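\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\let\hat\widehat
\newcommand\K{\mathbb{K}}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathbb{A}}
\newcommand\E{\mathbb{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cH{\mathcal{H}}
\newcommand\teq{\overset{T}{\approx}}

\title{Topological Consistency of Generalized Cluster Trees:\\
A Counterexample and a Short Corrected Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the topological consistency theorem of Chen (2019) for the $\alpha$-tree of a singular measure.
It asserts that the kernel estimator of the tree has the correct shape with probability at least $1-c_0e^{-c_1nh^{d+4}}$.
We first show that the theorem is false as stated: for every admissible kernel, a segment crossing the edge of a disc produces an extra leaf with probability tending to one.
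We then prove two corrected versions by one short argument.
Under the original assumptions, the conclusion holds once clusters of small empirical mass are discarded, and the exponent improves to $nh^d$.
For the unmodified estimator, the original bound holds if the supports do not cross and two regularity conditions on the boundary and the kernel are added.
The argument labels each cluster by the modes it contains and uses the fact that a binary tree cannot be refined.
It needs no analysis of saddle points or dimensional critical points, and its only concentration tool is Bernstein's inequality.
\end{abstract}

\section{Introduction}

The cluster tree of a function records how the connected components of its upper level sets appear and join as the level is lowered.
A distribution with atoms, or with mass on curves and surfaces, has no density to which this construction could be applied.
\citet{chen2019} solves this problem by ranking points first by local dimension and then by Hausdorff density.
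Converting ranks into probabilities gives a function $\alpha$, whose cluster tree $T_\alpha$ extends the $\alpha$-tree of \citet{kent2013}.
Ranking by a kernel density estimator (KDE) with bandwidth $h$ gives an estimator $\hat\alpha_n$.

The main theorem of \citet[Theorem 15; we use the numbering of the arXiv version]{chen2019} says that, under assumptions (S, P2, K1--2, A, B, C), if $h\to0$ and $nh^{d+4}/\log n\to\infty$, then
\begin{equation}\label{eq:claim}
P\big(T_{\hat\alpha_n}\teq T_\alpha\big)\ge 1-c_0e^{-c_1nh^{d+4}}
\end{equation}
for some $c_0,c_1>0$. Here $\teq$ means that the two trees have the same shape.
Its proof goes through level set rates at critical values, convergence rates for $\hat\alpha_n$, and the stability of both ordinary and dimensional critical points (DCPs).

Our aim is a simpler proof. The statement cannot be proved at its full stated strength, because it is false.
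So we give a counterexample, and then prove \eqref{eq:claim} in two ways: with the original assumptions and a pruned estimator, and with the original estimator and extra assumptions.

\medskip
\noindent{\em Main Results.}
\begin{itemize}
\item Under the original assumptions,
  \begin{itemize}
  \item[1.] the probability in \eqref{eq:claim} can tend to $0$, whichever kernel is used (Theorem~\ref{thm:fail});
  \item[2.] every branch of $T_\alpha$ nevertheless appears in $T_{\hat\alpha_n}$ (Lemma~\ref{lem:branch});
  \item[3.] after clusters of small mass are removed, \eqref{eq:claim} holds with $nh^d$ in place of $nh^{d+4}$ (Theorem~\ref{thm:pruned}).
  \end{itemize}
\item Under three further conditions,
  \begin{itemize}
  \item[4.] the KDE has no extra local maxima (Lemma~\ref{lem:count}), and \eqref{eq:claim} holds as written (Theorem~\ref{thm:main}).
  \end{itemize}
\end{itemize}

\noindent{\em Related Work.}
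The closest work is \citet{chen2019}, from which we take the model, the estimator and the rescaling of the KDE, but no lemmas.
We know of no other proof of \eqref{eq:claim} and no earlier counterexample.
\citet{chendobra} apply $\hat\alpha_n$ to GPS data.
The description of a cluster tree by its edges comes from \citet{kim2016}.
Trapping an estimated level set between two population level sets is a standard device \citep{rinaldo2010,chaudhuri2014}, used on a single manifold by \citet{bala2013}.
Discarding small clusters is a form of the runt pruning of \citet{stuetzle2003}; guarantees for other pruning rules are given by \citet{kpotufe2011}, \citet{chaudhuri2014} and \citet{wang2019}.
\citet{kim2019} prove sharper dimension-adaptive concentration bounds than the one we need, and \citet{berry2017} analyze the KDE near the boundary of a manifold.
Counting modes through convergence of second derivatives is also standard \citep{chazal2018}, as is the maximality of binary hierarchies \citep{semple2003}.

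\medskip
\noindent{\em Outline.}
Section~\ref{sec:back} sets up the model and reduces the shape of a tree to a finite family of sets.
Section~\ref{sec:level} compares estimated and population level sets.
Section~\ref{sec:top} gives the counterexample and the two corrected theorems, and Section~\ref{sec:disc} lists some open questions.
The appendix contains all proofs.

\section{Backgrounds}\label{sec:back}

\subsection{Cluster Trees}

A \emph{cluster} of a function $f$ is a connected component of a set $\{f\ge t\}$, $t\in\R$, and $T_f$ is the family of all clusters.
Any two clusters are nested or disjoint.
In any family with this property, let $[A,B]$ be the collection of members $C$ with $A\subset C\subset B$.
Write $A\sim B$ if every member $C\notin[A,B]\cup[B,A]$ satisfies
\[
C\subset A\Leftrightarrow C\subset B\qquad\text{and}\qquad A\subset C\Leftrightarrow B\subset C .
\]
The classes of $\sim$ are the \emph{edges}. One edge lies below another if each of its members is contained in each member of the other.
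Two families are \emph{topologically equivalent}, written $\teq$, if their edges form isomorphic ordered sets.

\begin{lem}[Labels]\label{lem:label}
Let $\mathcal T$ be a family of sets, any two nested or disjoint, and let $\mathcal N$ be a finite set meeting every member.
Call $C\cap\mathcal N$ the \emph{label} of $C\in\mathcal T$, and suppose that every one-point subset of $\mathcal N$ is a label.
\begin{itemize}
\item[(a)] The ordered set of edges is isomorphic to the set of labels, ordered by inclusion.
\item[(b)] Let $\cH$ be a collection of labels. Suppose that every label is contained in a member of $\cH$, and that every member of $\cH$ with two or more points is the disjoint union of two members of $\cH$. Then every label belongs to $\cH$.
\end{itemize}
\end{lem}

Part (b) is the source of the simplification.
Once we have found the branches of a binary population tree inside the estimated tree, we only have to rule out extra leaves.
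We never need to locate the points at which clusters merge.
Labels will be supplied by local maxima, which need not be strict.

\begin{lem}[Clusters contain local maxima]\label{lem:max}
Let $f$ be an upper semicontinuous function on a metric space, with finitely many local maxima.
If $\{f\ge t\}$ is compact, then each of its components contains a local maximum of $f$.
\end{lem}

\subsection{Singular Measures}

Let $P=P_0+\dots+P_d$ be a probability measure on $\R^d$, where $P_s$ has density $\rho_s$ with respect to $s$-dimensional volume on a set $M_s$.
In particular, $M_0$ is the set of atoms. Put
\[
\K=\bigcup_s M_s,\qquad M_{<s}=\bigcup_{\ell<s}M_\ell,\qquad \K_s=M_s\setminus M_{<s}.
\]
In the notation of \citet{chen2019}, $M_s=\overline{\K_s}$ and $\rho_s=\rho_s^\dagger$, so $\rho_s$ is continuous up to the boundary.

\medskip
\noindent{\bf Assumptions.}
\begin{itemize}
\item[(S)] Each $M_s$ is a compact smooth $s$-dimensional submanifold of $\R^d$. It may be empty or disconnected, and it may have a boundary $\partial M_s$.
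\item[(P2)] Each $\rho_s$ is positive. For $s\ge1$ it is a $C^2$ Morse function on $M_s$.
\end{itemize}
The original (P2) asks for four derivatives; two are enough here.
The function $\alpha$ is given by
\[
\alpha(x)=a_s(\rho_s(x))\quad\text{for }x\in\K_s,\qquad\text{where}\quad
a_s(\lambda)=\sum_{\ell>s}P(\K_\ell)+P_s(\rho_s\le\lambda).
\]
Level sets of a Morse function are null, so $a_s$ is continuous for $s\ge1$.
Two facts follow.
First, $\alpha(x)=\max\{a_s(\rho_s(x)):x\in M_s\}$ is upper semicontinuous, so the sets $\A_\varpi=\{x\in\K:\alpha(x)\ge\varpi\}$ are compact.
Second, by the probability integral transform, $\alpha$ carries $P_1+\dots+P_d$ to Lebesgue measure on $[0,1-P(M_0)]$.

We write $B(x,r)$ for a closed ball and $A\oplus r$ for the set of points within distance $r$ of $A$.
The \emph{depth} of $x\in M_s$ is its distance to $\partial M_s$, measured within $M_s$. It is infinite if the component of $x$ has no boundary.

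\subsection{Estimating the $\alpha$-tree}

Let $X_1,\dots,X_n$ be independent draws from $P$, with empirical measure $\hat P_n$.
With $\kappa(z)=K(\|z\|)$, set
\[
\hat p_n(x)=\frac1{nh^d}\sum_{i=1}^n\kappa\Big(\frac{x-X_i}{h}\Big),\qquad
\hat\alpha_n(x)=\hat P_n\big(\{y:\hat p_n(y)\le\hat p_n(x)\}\big).
\]
\noindent{\bf Assumption.}
\begin{itemize}
\item[(K1)] $K$ is non-increasing and compactly supported, $K''(0)<0$, and $\kappa$ has bounded derivatives up to order four.
\end{itemize}
After rescaling $h$, we may assume that $K>0$ exactly on $[0,1)$.
Assumption (K2) of \citet{chen2019} is a VC condition on the kernel, which we never need.

The tree $T_{\hat\alpha_n}$ is formed on a domain $D$.
The formal definition in \citet{chen2019} takes $D=\K$, while a user who does not know $\K$ would take $D=\{\hat p_n>0\}$.
All our results hold for both choices.
Put $\hat L_t=\{x\in D:\hat p_n(x)\ge t\}$.
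From the definition of $\hat\alpha_n$, its clusters are exactly the components of $D$ and the components of the compact sets $\hat L_t$ with $t\in\{\hat p_n(X_1),\dots,\hat p_n(X_n)\}$.

\section{Singular Measures: Level Sets}\label{sec:level}

Assumptions (S, P2, K1) are in force from now on.
Let $\hat P_s$ and $\hat p_s$ be the parts of $\hat P_n$ and $\hat p_n$ contributed by the observations in $\K_s$, and let $p_s=\E\hat p_s$.
For $q\in\{0,2\}$, define
\[
Z_q=\max_{s}\ \max_{|\beta|\le q}\ \sup_{x\in\R^d}\ h^{d-s+|\beta|-q}\,\big|\partial^\beta(\hat p_s-p_s)(x)\big| .
\]

\begin{lem}[Concentration]\label{lem:conc}
Fix $\epsilon>0$. If $h\to0$ and $nh^{d+2q}/\log n\to\infty$, then $P(Z_q>\epsilon)\le c_0e^{-c_1nh^{d+2q}}$ for some $c_0,c_1>0$.
\end{lem}

This lemma lets us argue deterministically.
Call a sequence of bandwidths and samples from $\K$ \emph{$q$-good} if $h\to0$ and $Z_q\to0$ along it.
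We omit the index of the sequence.
A $2$-good sequence is $0$-good, since $Z_0\le h^2Z_2$.

Suppose that a property holds eventually along every $q$-good sequence.
Then there is an $\epsilon>0$ such that it holds whenever $h\le\epsilon$ and $Z_q\le\epsilon$, for otherwise the failures would form a $q$-good sequence.
By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:transfer}
\text{such a property has probability at least }1-c_0e^{-c_1nh^{d+2q}},
\end{equation}
where $c_0$ is enlarged to cover small $n$.

Let $k_s=\int_{\R^s}K(\|z\|)\,dz$, with $k_0=K(0)$.

\begin{lem}[Size of the KDE]\label{lem:size}
Fix $s$ and $\eta\in(0,1)$. Along a $0$-good sequence, uniformly in $x$:
\begin{itemize}
\item[(a)] $h^{d-s}\hat p_s(x)\le k_s\max\{\rho_s(y):y\in M_s\cap B(x,h)\}+o(1)$, where $\max\emptyset=0$;
\item[(b)] $h^{d-s}\hat p_s(x)$ is eventually bounded away from $0$ on $M_s\oplus(1-\eta)h$;
\item[(c)] $h^{d-s}\hat p_s(x)\ge(1-\eta)^sk_s\rho_s(x)-o(1)$ at points of $M_s$ of depth at least $(1-\eta)h$.
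\end{itemize}
Moreover, $\hat P_s\to P_s$ weakly.
\end{lem}

By (b), each point of $M_s$ is eventually within $h$ of an observation in $\K_s$, and $\K\subset D\subset\K\oplus h$.
By (a) and (c), with $\eta$ arbitrarily small,
\begin{equation}\label{eq:point}
h^{d-s}\hat p_n(x)\to k_s\rho_s(y)\qquad\text{if }x\in M_s\text{ and }x\to y\in\K_s\setminus\partial M_s .
\end{equation}

\begin{lem}[Sandwich]\label{lem:sand}
Let $s\ge1$. Along a $0$-good sequence, let $t\ge0$ satisfy $h^{d-s}t\to k_s\lambda<\infty$.
Fix $\varpi'<a_s(\lambda)<\varpi$. Then the following hold eventually.
\begin{itemize}
\item[(i)] If $\lambda>0$, then $\hat L_t\subset\A_{\varpi'}\oplus h$.
\item[(ii)] Call a point \emph{deep} if it lies in $M_{<s}$, or lies in $M_s$ at depth at least $h$.
The deep points of any one component of $\A_\varpi$ lie in a single component of $\hat L_t$.
\end{itemize}
\end{lem}

Part (i) keeps different clusters apart, and part (ii) keeps each cluster together.
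Neither depends on how the supports meet, so merges at DCPs need no separate treatment.

\section{Singular Measures: Modes and Topology}\label{sec:top}

The remaining assumptions of \citet{chen2019} are as follows.

\medskip
\noindent{\bf Assumptions.}
\begin{itemize}
\item[(A)] Each level at which $T_\alpha$ changes carries a single event: one cluster is born, or two clusters merge.
\item[(B)] No point of $\partial M_s$ is a local maximum of $\rho_s$ on $M_s$.
\item[(C)] No critical point of $\rho_s$ lies in $M_{<s}$.
\end{itemize}
The original wording of (A) assigns one critical point or one DCP to each such level.
We have stated it as it is explained there, and we use it only to know that every edge other than a leaf has exactly two children.
Our counterexample satisfies both wordings.

Let $\cM$ be the set of local maxima of $\alpha$ on $\K$. We call them \emph{modes}.

\begin{lem}[Modes]\label{lem:modes}
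Assume (B). The set $\cM$ is finite. It consists of the atoms and, for $s\ge1$, the local maxima of $\rho_s$ that lie in $\K_s\setminus\partial M_s$.
Every cluster of $\alpha$ contains a mode, and $\{m\}$ is a cluster for each mode $m$.
\end{lem}

By Lemma~\ref{lem:label}(a), the shape of $T_\alpha$ is therefore that of
\[
\cH=\{C\cap\cM:\ C\in T_\alpha\}.
\]
Under (A), each member of $\cH$ with two or more points is the disjoint union of two members.

\subsection{Failure of the Original Statement}

\begin{thm}[A spurious leaf]\label{thm:fail}
Let $d=2$ and let $K$ be any kernel satisfying (K1). Take
\begin{align*}
M_2&=B(0,1), & \rho_2(x)&=b\,(2-\|x\|^2),\\
M_1&=[\tfrac12,3]\times\{0\}, & \rho_1(u,0)&=b\,\{1-\zeta(u-2)^2\},
\end{align*}
and $M_0=\emptyset$, where $0<\zeta<\min\{1/4,\,k_2/(8k_1)\}$ and $b$ is the normalizing constant.
Then (S, P2, A, B, C) hold. However, when $h\to0$ and $nh^6/\log n\to\infty$,
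\[
P\big(T_{\hat\alpha_n}\teq T_\alpha\big)\le c_0e^{-c_1nh^6}\to0 .
\]
\end{thm}

The mechanism is as follows.
Near $(1,0)$ the segment contributes order $1/h$ to the KDE and the disc only order $1$.
But over a distance $h$, each contribution \emph{changes} by order $1$.
The drop at the edge of the disc can therefore outweigh the rise of $\rho_1$, which creates a local maximum.
This is where the original proof fails: the gradient bound in Theorem~8 of \citet{chen2019} does not hold at the crossing, and neither does the exclusion of extra local modes in Lemma~13 of that paper.

\subsection{Recovering the Tree}

The estimated tree may have too many branches, but it does not have too few.

\begin{lem}[Every branch appears]\label{lem:branch}
Assume (B). There is a $\gamma_0>0$, depending only on $P$, with the following property.
Along any $0$-good sequence, for each $S\in\cH$ there is eventually a cluster $\hat C_S$ of $\hat\alpha_n$ with
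\[
\hat C_S\cap\cM=S\qquad\text{and}\qquad\liminf\hat P_n(\hat C_S)\ge\gamma_0 .
\]
Every component of $D$ is one of the $\hat C_S$.
\end{lem}

Define the pruned tree $T^\gamma_{\hat\alpha_n}=\{C\in T_{\hat\alpha_n}:\hat P_n(C)\ge\gamma\}$.

\begin{thm}[Topological error after pruning]\label{thm:pruned}
Assume (S, P2, K1, A, B) and fix $0<\gamma<\gamma_0$.
When $h\to0$ and $nh^d/\log n\to\infty$,
\[
P\big(T^\gamma_{\hat\alpha_n}\teq T_\alpha\big)\ge1-c_0e^{-c_1nh^d}
\]
for some $c_0,c_1>0$.
\end{thm}

Theorem~\ref{thm:pruned} uses a subset of the original assumptions, allows smaller bandwidths, and gives a stronger bound than \eqref{eq:claim}.
The exponent improves because no derivative is estimated.
To dispense with pruning, we add three conditions.

\medskip
\noindent{\bf Assumptions.}
\begin{itemize}
\item[(N)] For $s<\ell$, each component of $M_s$ is either disjoint from $M_\ell$ or contained in $M_\ell\setminus\partial M_\ell$.
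\item[(B$'$)] At each point of $\partial M_s$, the derivative of $\rho_s$ is positive in some inward direction.
\item[(K3)] $K'<0$ on $(0,1)$, and $K''(r)/|K'(r)|\to\infty$ as $r\uparrow1$.
\end{itemize}
Assumption (N) forbids crossings but allows nesting, such as an atom on a curve inside a planar region.
It is close to the stratification condition in Remark~2 of \citet{chen2019}.
Assumption (B$'$) asks that (B) be visible at first order, and it implies (B).
Assumption (K3) holds for $K(r)=(1-r^2)_+^j$ with $j\ge5$, and for $K(r)=e^{-1/(1-r^2)}1\{r<1\}$.

\begin{lem}[No extra local maxima]\label{lem:count}
Assume (B$'$, C, N, K3). Along any $2$-good sequence, $\hat p_n$ eventually has at most $|\cM|$ local maxima on $D$.
\end{lem}

\begin{thm}[Topological error without pruning]\label{thm:main}
Assume (S, P2, K1, A, C) and (B$'$, N, K3).
When $h\to0$ and $nh^{d+4}/\log n\to\infty$,
\[
P\big(T_{\hat\alpha_n}\teq T_\alpha\big)\ge1-c_0e^{-c_1nh^{d+4}}
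\]
for some $c_0,c_1>0$.
\end{thm}

\begin{remark}
Neither (N) nor (K3) can simply be deleted.
The distribution in Theorem~\ref{thm:fail} violates only (N).
For (K3), take $d=1$, a density proportional to $2-x^2$ on $[-1,1]$, an atom at $1/2$, and a kernel equal to a positive constant on $[1/3,2/3]$.
There are two modes.
On $J=[\frac12-\frac{2h}3,\frac12-\frac h3]$ the atom contributes a constant, so $\hat p_n$ is strictly decreasing on $J$ when $h$ and $Z_2$ are small.
With probability tending to one, the interior of $J$ contains an observation $X$.
At level $\hat p_n(X)$, the right end of $J$ then separates $X$ from the atom.
An observation near $0$ gives a third disjoint cluster, as in the proof of Theorem~\ref{thm:fail}.
\end{remark}

\section{Discussion}\label{sec:disc}

Under the assumptions of \citet{chen2019}, the estimated $\alpha$-tree contains every branch of the population tree, but it can have extra leaves.
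These can be removed by pruning, or excluded by conditions on the supports and the kernel.
Two questions remain.
\begin{itemize}
\item {\bf Choice of the threshold.} The constant $\gamma_0$ depends on $P$. We have not given a data-driven choice of $\gamma$.
\item {\bf Weaker conditions.} We do not claim that (N, B$'$, K3) are the weakest conditions under which \eqref{eq:claim} holds.
The counterexample uses supports whose dimensions differ by one, and crossings with a larger gap may be harmless.
\end{itemize}

\appendix
\section{Proofs}

We use two standard facts about compact metric spaces: a component is the intersection of the open-and-closed sets containing it, and a decreasing intersection of compact connected sets is connected.
In inequalities, $c$ and $C$ denote positive constants that do not depend on $n$ or $h$.

\begin{proof}[Proof of Lemma~\ref{lem:label}]
{\bf Part (a).}
Suppose $A$ and $B$ have the same label. They intersect, so we may assume $A\subset B$. Let $C\notin[A,B]$.
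If $C\subset B$, then $C$ meets $B\cap\mathcal N\subset A$, so $C$ is comparable with $A$, and hence $C\subset A$.
If $A\subset C$, then $C$ is comparable with $B$, and hence $B\subset C$.
Thus $A\sim B$.

Suppose instead that some $m\in\mathcal N$ lies in $B$ but not in $A$.
Let $C$ be the smaller of $B$ and a member with label $\{m\}$.
Then $C\subset B$, while neither of $A$ and $C$ contains the other. So $A\not\sim B$.
Finally, for members with different labels, inclusion of the members is equivalent to inclusion of the labels.

{\bf Part (b).}
Let $S'$ be a label and $S$ a minimal member of $\cH$ containing it.
If $|S|=1$, then $S'=S$.
Otherwise $S=S_1\sqcup S_2$ with $S_1,S_2\in\cH$, and by minimality $S'$ meets both parts.
Labels are nested or disjoint, so $S'$ contains both parts, and again $S'=S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
If a component misses the finitely many local maxima, then so does some nonempty set $V$ that is open and closed in $\{f\ge t\}$.
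Let $y$ maximize $f$ on the compact set $V$.
Every point near $y$ either lies in $V$ or has $f<t$.
So $y$ is a local maximum, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Fix $s$ and $\beta$, and let $Y_i(x)=1\{X_i\in\K_s\}\,(\partial^\beta\kappa)((x-X_i)/h)$.
We must bound
\[
W(x)=h^{-s-q}\Big|\frac1n\sum_{i}\big(Y_i(x)-\E Y_i(x)\big)\Big| .
\]
We have $|Y_i|\le C$ and $\E Y_i^2\le CP_s(B(x,h))\le Ch^s$. Bernstein's inequality gives
\[
P\big(W(x)>\epsilon/2\big)\le2\exp\Big(-\frac{c\,n\epsilon^2h^{2s+2q}}{h^s+\epsilon h^{s+q}}\Big)\le2e^{-c'nh^{d+2q}},
\]
where $c'>0$ depends on $\epsilon$.
The function $W$ vanishes outside a fixed bounded set and is $Ch^{-d-3}$-Lipschitz.
It therefore suffices to take a union bound over a grid of $O(h^{-d(d+3)})=n^{O(1)}$ points.
This factor is absorbed because $nh^{d+2q}/\log n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
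Since $Z_0\to0$, we may replace $\hat p_s$ by $p_s$ in (a)--(c).
By compactness it is enough to consider points $x\in M_s\oplus h$ converging to some $x_*$, and we may pass to subsequences.
Parametrize $M_s$ near $x_*$ by a map $\psi$ on a ball or half-ball, with $\psi(0)=x_*$, isometric differential at $0$, and Jacobian $J$.
If $\psi(u)$ is a point of $M_s$ nearest to $x$, then
\[
h^{d-s}p_s(x)=\int\kappa\Big(\frac{x-\psi(u+hz)}h\Big)\,\rho_s(\psi(u+hz))\,J(u+hz)\,dz .
\]
Along a subsequence, $(M_s-x)/h$ converges to an affine $s$-plane or half-plane $H$.
By dominated convergence, the integral tends to $\rho_s(x_*)\int_H\kappa$.

Since $K$ is non-increasing, $\int_H\kappa\le k_s$, which gives (a).
In case (b), $H$ meets the open unit ball, so $\int_H\kappa>0$.
In case (c), $H$ contains an $s$-dimensional ball of radius $1-\eta$ centered at $0$, so
$\int_H\kappa\ge(1-\eta)^s\int_{\|z\|\le1}K((1-\eta)\|z\|)\,dz\ge(1-\eta)^sk_s$.

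Finally, for bounded Lipschitz $f$,
\[
k_d\int f\,d(\hat P_s-P_s)=\int f\,(\hat p_s-p_s)\,dx+O(h)=O(Z_0+h),
\]
because $|\hat p_s-p_s|\le Z_0h^{s-d}$ and $M_s\oplus h$ has volume $O(h^{d-s})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sand}]
{\bf Part (i).}
Since $M_{<s}\subset\A_{\varpi'}$, we need only consider $x\in\hat L_t$ outside $M_{<s}\oplus h$.
Supports of dimension below $s$ contribute nothing to $h^{d-s}\hat p_n(x)$, and those of dimension above $s$ contribute $O(h)$.
By Lemma~\ref{lem:size}(a), some $y\in M_s\cap B(x,h)$ has $\rho_s(y)\ge\lambda-o(1)$, uniformly in $x$.
As $a_s$ is continuous, eventually $\alpha(y)\ge\varpi'$.

{\bf Part (ii).}
Choose $\lambda'>\lambda$ with $a_s(\lambda')<\varpi$, and $\eta\in(0,1)$ with $(1-\eta)^s\lambda'>\lambda$. Then
\[
\A_\varpi\subset M_{<s}\cup\{y\in M_s:\rho_s(y)>\lambda'\}.
\]
Define $\theta:M_s\to M_s$ as follows. A point of depth less than $(1-\eta)h$ is moved along the inward normal geodesic to depth $(1-\eta)h$, and all other points are fixed.
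For small $h$ the map $\theta$ is continuous, and each point travels at most $(1-\eta)h$.

Let $U=\{x\in D:\hat p_n(x)>t\}$. Its components are open in $D$, because $D$ is locally connected.
By Lemma~\ref{lem:size}(b), eventually $U$ contains every point of $\K$ within $(1-\eta)h$ of $M_{<s}$.
By Lemma~\ref{lem:size}(c), eventually $U$ contains $\theta(y)$ whenever $\rho_s(y)>\lambda'$.

Assign to $y\in\A_\varpi\cap M_{<s}$ the component of $U$ containing $y$, and to $y\in\A_\varpi\cap M_s$ the component containing $\theta(y)$.
The two rules agree on $M_s\cap M_{<s}$, since there the path from $y$ to $\theta(y)$ stays in $U$.
Each rule is locally constant on a closed set, and the two closed sets cover $\A_\varpi$.
So the assignment is constant on each component of $\A_\varpi$.
A deep point belongs to the component assigned to it, and $U\subset\hat L_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:modes}]
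Atoms are strict local maxima of $\alpha$.
Let $y\in\K_s$ with $s\ge1$, and let $V\subset\K_s$ be a small connected neighborhood of $y$ in $M_s$.
Nonempty open subsets of $V$ have positive probability, so $a_s$ is strictly increasing on the interval $\rho_s(V)$.
Points of $\K\setminus M_s$ near $y$ lie in supports of higher dimension, so their $\alpha$-values are at most $\inf_V\alpha$.
Hence $y$ is a local maximum of $\alpha$ exactly when it is one of $\rho_s$, and the same holds for strict local maxima.
By (B) such a point is interior, and by (P2) it is strict and there are finitely many of them.
Strictness makes $\{m\}$ a component of $\A_{\alpha(m)}$.
Lemma~\ref{lem:max} shows that every cluster contains a mode.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
{\bf The population tree.}
The only critical points of $\rho_1$ and $\rho_2$ are the nondegenerate maxima $(2,0)$ and $(0,0)$, and the second is not on $M_1$.
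Both densities are positive and smooth, and both have positive inward derivative at the boundary.
The tree changes at three distinct levels: the births at $(2,0)$ and $(0,0)$, and their merge at the single DCP $(\frac12,0)$.
So (S, P2, A, B, C) hold, and $T_\alpha$ consists of two leaves and a root.

Disjoint clusters belong to incomparable edges.
By \eqref{eq:transfer}, it is enough to find three pairwise disjoint clusters of $\hat\alpha_n$ eventually along every $2$-good sequence.
Along such a sequence, $\sup|\hat p_n-p_1-p_2|=O(h)$.

{\bf Two clusters on the segment.}
Write $\rho_1(u)$ for $\rho_1(u,0)$. For $u\in[\frac34,\frac52]$ and any $v$, the monotonicity and symmetry of the kernel give
\[
p_1(u,v)\le p_1(u,0)=h^{-1}k_1\rho_1(u)+O(h).
\]
Put $\Lambda=h^{-1}k_1\rho_1(1)$, and note that $\rho_1'(1)=2b\zeta$.
On the vertical line $u=1+h$ we have $p_2=0$, so
\[
\hat p_n\le\Lambda+2b\zeta k_1+O(h)\qquad\text{on this line.}
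\]
By Lemma~\ref{lem:size}(b), there is an observation $X=(u,0)$ with $1-3h\le u\le1-h$.
The ball $B(X,h)$ lies in the disc, so $p_2(X)=bk_2+O(h)$ and
\[
\Lambda-6b\zeta k_1+bk_2-O(h)\le\hat p_n(X)\le\Lambda+O(1).
\]
Let $t=\hat p_n(X)$. Since $k_2>8\zeta k_1$, the line eventually misses $\hat L_t$.
Since $\rho_1(2)>\rho_1(1)$, the point $(2,0)$ eventually belongs to $\hat L_t$.
So $X$ and $(2,0)$ lie in disjoint clusters at level $t$.

{\bf A third cluster.}
There is an observation $X'$ within $h$ of the origin, and $\hat p_n(X')=2bk_2+O(h)$.
On the circle $\|x\|=\frac14$ we have $\hat p_n=\frac{31}{16}bk_2+O(h)$.
So the cluster of $X'$ at level $\hat p_n(X')$ lies inside this circle, where $\hat p_n=O(1)$.
It is disjoint from the first two clusters because $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Let $S=C\cap\cM$, where $C$ is a component of $\A_\varpi$. We use the first of the following cases that is available for $S$.
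Each case gives a positive lower bound on the mass that depends only on $P$, and $\gamma_0$ is the least of these finitely many bounds.

{\bf Case 1: $\varpi\le0$.}
Here $C$ is a component of $\K$.
We have $\K\subset D\subset\K\oplus h$, and each component of $D$ meets $\K$.
So eventually the components of $D$ correspond bijectively to those of $\K$.
Let $\hat C_S$ be the one containing $C$. Its empirical mass tends to $P(C)$.

{\bf Case 2: $\varpi>1-P(M_0)$.}
Here $S=\{m\}$ for an atom $m$.
Eventually $m$ is an observation, and $t=\hat p_n(m)$ has order $h^{-d}$.
By Lemma~\ref{lem:size}(a), $\hat L_t\subset M_0\oplus h$.
Let $\hat C_S$ be the component of $\hat L_t$ containing $m$.
It lies in $B(m,h)$, and its mass is at least $P(\{m\})-o(1)$.

{\bf Case 3: $0<\varpi\le1-P(M_0)$.}
As $\varpi'\uparrow\varpi$, the component $C'\supset C$ of $\A_{\varpi'}$ decreases to a connected subset of $\A_\varpi$, hence to $C$.
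Since $\cM$ is finite, we can fix $\varpi'\in(0,\varpi)$ with $C'\cap\cM=S$.
The set $\{\varpi'<\alpha<\varpi\}$ has probability $\varpi-\varpi'>0$, so it contains a point $z\in\K_s\setminus\partial M_s$ for some $s\ge1$.
Take an observation $X\in\K_s\cap B(z,h)$ and put $t=\hat p_n(X)$.
By \eqref{eq:point}, Lemma~\ref{lem:sand} applies with $\lambda=\rho_s(z)$ and $a_s(\lambda)=\alpha(z)$.

The points of $S$ are eventually deep. By (ii), they lie in one component $\hat C_S$ of $\hat L_t$, which is a cluster of $\hat\alpha_n$.
By (i), $\hat C_S\subset\A_{\varpi'}\oplus h$.
The set $\A_{\varpi'}$ has finitely many components, because each contains a mode, and they are compact.
So eventually $\hat C_S\subset C'\oplus h$ and $\hat C_S\cap\cM=S$.

For the mass, fix $\varpi''\in(\alpha(z),\varpi)$ and $m\in S$, say $m\in\K_\ell$. Then $\ell\le s$.
Choose a connected open neighborhood $V$ of $m$ in $M_\ell$ that lies in $\A_{\varpi''}$ and stays away from $\partial M_\ell$.
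Applying (ii) with $\varpi''$ gives $V\subset\hat C_S$ eventually.
By weak convergence, $\liminf\hat P_n(\hat C_S)\ge P_\ell(V)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pruned}]
Consider a $0$-good sequence. We claim that eventually every cluster of mass at least $\gamma$ contains a mode.
Given the claim, apply Lemma~\ref{lem:label} to $T^\gamma_{\hat\alpha_n}$ with $\mathcal N=\cM$.
By Lemma~\ref{lem:branch}, every member of $\cH$ is a label, and every label is contained in a member of $\cH$.
So by (A) the labels are exactly $\cH$, and \eqref{eq:transfer} completes the proof.

Suppose the claim fails. Along a subsequence, there is a component $\hat C$ of some $\hat L_t$, $t\ge0$, that has mass at least $\gamma$ and contains no mode.
Atoms are modes, so after passing to a further subsequence, $\hat P_s(\hat C)\ge\gamma/d$ for a fixed $s\ge1$, and $h^{d-s}t\to k_s\lambda$ with $\lambda\in[0,\infty]$.
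The set
\[
Q=\partial M_s\ \cup\ (M_s\cap M_{<s})\ \cup\ \{y\in M_s:a_s(\rho_s(y))=a_s(\lambda)\}
\]
is compact and $P_s$-null.
By weak convergence, eventually $\hat P_s(Q\oplus\delta)<\gamma/d$ for some fixed $\delta>0$.
So $\hat C$ contains an observation $X\in\K_s\setminus(Q\oplus\delta)$, and we may assume $X\to y\in M_s\setminus Q$.

Since $\hat p_n(X)\ge t$, \eqref{eq:point} gives $\rho_s(y)\ge\lambda$. As $y\notin Q$, this implies $\alpha(y)>a_s(\lambda)$.
Fix $\varpi$ strictly between these two numbers.
Eventually $X$ is a deep point of $\A_\varpi$, and its component contains a mode, which is also deep.
By Lemma~\ref{lem:sand}(ii), this mode lies in $\hat C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $x$ be a sequence of local maxima of $\hat p_n$ on $D$ with $x\to x_*$.
We show that $x_*\in\cM$, and that two such sequences with the same limit cannot remain distinct.
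The lemma then follows by compactness and the pigeonhole principle. We pass to subsequences freely.

We may assume that $\operatorname{dist}(x,M_\ell)/h$ converges in $[0,\infty]$ for every $\ell$.
Suppose no limit is below $1$. Then $D$ is the open set $\{\hat p_n>0\}$, and every observation that contributes to $\hat p_n(x)$ has $r=\|x-X_i\|/h\to1$, uniformly.
By (K3), the Laplacian $K''(r)+(d-1)K'(r)/r$ of $\kappa$ is positive there.
So $\hat p_n$ has positive Laplacian at $x$, which is impossible.

Let $s$ be the least dimension whose limit is below $1$. Then $x_*\in M_s$. Write
\[
h^{d-s}\hat p_n=F+G,\qquad F=h^{d-s}\sum_{\ell\ge s}\hat p_\ell,\qquad G=h^{d-s}\sum_{\ell<s}\hat p_\ell .
\]

{\bf Step 1: Stretched coordinates.}
By (N), the supports through $x_*$ are nested near $x_*$.
Let $\psi(u)$, $u\in\R^s$, parametrize $M_s$ near $x_*=\psi(0)$, with isometric differential at $0$.
If $x_*\in\partial M_s$, let $M_s$ correspond to $u_s\ge0$, and extend $\psi$ and $\rho_s\circ\psi$ across the boundary, keeping $\psi$ inside the higher supports through $x_*$.

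Let $E=\R^d$ if $D=\{\hat p_n>0\}$. If $D=\K$, let $E$ be the highest support through $x_*$, extended as above if necessary.
Parametrize $E$ by $\phi(u,v)$, where $\phi(u,0)=\psi(u)$ and the columns of $\partial_v\phi(u,0)$ are orthonormal and normal to $\psi$.
We regard $F$ and $G$ as functions of $(u,w)$ through $\phi(u,hw)$. Either variable may be absent.
The coordinates of $x$ converge to $(0,w_*)$ with $\|w_*\|<1$.

For each $\ell\ge s$ with $x_*\in M_\ell$, extend $\psi$ to a parametrization $\psi_\ell$ of $M_\ell$ with $\psi_\ell(u,0)=\psi(u)$. Let $f_\ell$ be $\rho_\ell\circ\psi_\ell$ times the Jacobian of $\psi_\ell$. Then
\[
h^{d-\ell}p_\ell(\phi(u,hw))=\int I_\ell\,dz,\qquad
I_\ell=\kappa\Big(\frac{\phi(u,hw)-\psi_\ell((u,0)+hz)}{h}\Big)\,f_\ell((u,0)+hz).
\]
Here $z$ ranges over a fixed large ball in $\R^\ell$, restricted to $z_s\ge-u_s/h$ if $\ell=s$ and $x_*\in\partial M_s$.
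The numerator is smooth and vanishes at $h=0$, so the quotient is smooth up to $h=0$.
Hence $I_\ell$ and its first two derivatives in $(u,w)$ are continuous up to $h=0$.

It follows that each $p_\ell$ with $\ell>s$ contributes $O(h)$ to $F$ in the $C^2$ norm.
The differences $\hat p_\ell-p_\ell$ contribute $O(Z_2)$ in the same norm.
For $\ell=s$ and $h=0$, a linear change of variables gives
\begin{equation}\label{eq:limit}
\int_{\R^s}I_s\,dz=\rho_s(\psi(u))\,\Psi(w),\qquad
\Psi(w)=\int_{\R^s}K\big(\sqrt{\|z\|^2+\|w\|^2}\big)\,dz .
\end{equation}
By (K1) and (K3), $-K'(r)/r$ is continuous and positive on $[0,1)$.
So on $\|w\|<1$ we have $\Psi>0$ and $\nabla\Psi(w)=-g(w)w$ with $g$ continuous and positive.
The only critical point of $\Psi$ there is thus a nondegenerate maximum at $0$.

{\bf Step 2: $x_*$ is not on $\partial M_s$.}
Suppose it is. By (N), $x_*\notin M_{<s}$, so $G=0$ near $x_*$.
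By (B$'$), there is a vector $e\in\R^s$ with $e_s>0$ and $\partial_e(\rho_s\circ\psi)(0)>0$. At $x$,
\[
\partial_eF=\int_{z_s\ge-u_s/h}\partial_eI_s\,dz+\frac{e_s}{h}\int_{z_s=-u_s/h}I_s\,dz_1\cdots dz_{s-1}+o(1).
\]
The first term is bounded and the second is nonnegative. Let $u_s/h\to\sigma\in[-\infty,\infty]$.

If $\sigma^2+\|w_*\|^2<1$, the second integral has a positive limit, so $\partial_eF\to\infty$.
Otherwise $\sigma>0$, because $\operatorname{dist}(x,M_s)^2/h^2\to\min(\sigma,0)^2+\|w_*\|^2$ and this limit is below $1$.
The half-space $z_s\ge-\sigma$ then contains the support of the limiting integrand.
By \eqref{eq:limit}, the first term tends to $\partial_e(\rho_s\circ\psi)(0)\,\Psi(w_*)>0$.
In both cases $\hat p_n$ increases from $x$ in a direction that stays in $D$, a contradiction.

Therefore $x_*$ is an interior point of $M_s$, and Step 1 gives
\begin{equation}\label{eq:C2}
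F\to(\rho_s\circ\psi)(u)\,\Psi(w)\quad\text{in }C^2,\text{ for $u$ near $0$ and }\|w\|\le1 .
\end{equation}

{\bf Step 3: Lower supports play no role.}
This is trivial for $s=0$, so let $s\ge1$.
Consider one term $\kappa(\xi)$ of $G$, where $\xi=(x-X_i)/h$ and $r=\|\xi\|<1$.
By the choice of $s$, $r\to1$ uniformly over such terms.
By (N), $X_i\in M_s$, so the component of $\xi$ normal to $M_s$ at $x_*$ has length $\|w_*\|+o(1)$.
The tangential component therefore has squared length $1-\|w_*\|^2+o(1)\ge c$.

The Hessian of $\kappa$ at $\xi$ has eigenvalue $K''(r)$ along $\xi$ and $K'(r)/r$ across it.
Writing $\Delta_u$ for the Laplacian in $u$, the chain rule gives
\[
h\,\|\nabla_u\kappa(\xi)\|\le C|K'(r)|,\qquad h^2\Delta_u\kappa(\xi)\ge cK''(r)-C|K'(r)| .
\]
By (K3), eventually $\|\nabla_u\kappa(\xi)\|\le h\Delta_u\kappa(\xi)$ for every term.
Summing gives $\|\nabla_uG\|\le h\Delta_uG$ at $x$.
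Since $x$ is a local maximum of $F+G$,
\[
\|\nabla_uF\|=\|\nabla_uG\|\le h\Delta_uG\le-h\Delta_uF=O(h).
\]
By \eqref{eq:C2}, $x_*$ is a critical point of $\rho_s$. By (C), $x_*\in\K_s$, so $G=0$ near $x_*$.

{\bf Step 4: At most one local maximum per mode.}
Now $x$ is a local maximum of $F$ alone.
By \eqref{eq:C2}, $(0,w_*)$ is a critical point of $(\rho_s\circ\psi)\Psi$ with negative semidefinite Hessian.
Hence $w_*=0$. The Hessian there is block diagonal, and it is negative definite by (P2) and Step 1.
So $x_*\in\cM$, and eventually $F$ is strictly concave on a fixed ball around $(0,0)$.

Since $x_*\in\K_s$, the dimension $s$ is determined by $x_*$.
A second sequence of local maxima tending to $x_*$ can therefore be treated in the same coordinates, and it enters the same ball.
A strictly concave function has at most one critical point, so the two sequences coincide there.
\end{proof}

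\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a $2$-good sequence.
By Lemma~\ref{lem:count}, eventually $\hat p_n$ has at most $|\cM|$ local maxima on $D$.
By Lemma~\ref{lem:max}, every cluster of $\hat\alpha_n$ at a positive level contains one of them.
So does every component of $D$, since it contains an observation and hence a cluster at a positive level.

The clusters $\hat C_{\{m\}}$, $m\in\cM$, of Lemma~\ref{lem:branch} are pairwise disjoint.
So each contains exactly one local maximum $\hat m$, and there are no others.
For $S\in\cH$, the cluster $\hat C_S$ contains $\hat C_{\{m\}}$ if $m\in S$ and is disjoint from it otherwise.
Thus, with $\mathcal N=\{\hat m:m\in\cM\}$, the label of $\hat C_S$ is $\{\hat m:m\in S\}$.
Every cluster lies in a component of $D$, which is one of the $\hat C_S$.
By (A) and Lemma~\ref{lem:label}(b), there are no other labels, and by Lemma~\ref{lem:label}(a), $T_{\hat\alpha_n}\teq T_\alpha$.
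The bound follows from \eqref{eq:transfer} with $q=2$.
\end{proof}

\end{document}
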